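\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[An elementary proof of stable ODE blowup]{An elementary proof of stable ODE blowup in supercritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger and Sch\"orkhuber proved that the ODE blowup of the focusing wave equation in $3$ space dimensions is stable in $H^2\times H^1$, for all powers $p>3$ and without symmetry. We give a short proof of this theorem by one energy estimate and two transport estimates. No spectral analysis and no modulation are needed.
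\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent We consider real-valued solutions of the focusing wave equation
\begin{equation}
\label{eq:main}
\Box u:=(\partial_t^2-\Delta_x)u=u|u|^{p-1},\qquad p>3,
\end{equation}
with $x\in\R^3$. Throughout, we abbreviate
\[ \alpha:=\tfrac{2}{p-1},\qquad \kappa:=\alpha+1,\qquad
c_p:=(\alpha\kappa)^{\frac{1}{p-1}},\qquad s_p:=\tfrac32-\alpha. \]
The number $s_p$ is the critical Sobolev exponent, and Eq.~\eqref{eq:main} is energy-supercritical for $p>5$. The function $c_p(T-t)^{-\alpha}$ is a solution which blows up at $t=T$. Its Lorentz boosts form the family
\begin{equation}
\label{eq:family}
u_{T,a}(t,x)=c_p\big[A_0(a)(T-t)-A_j(a)x^j\big]^{-\alpha},
\end{equation}
where $a=(a^1,a^2,a^3)\in\R^3$ and
\begin{align*}
A_0(a)&=\cosh a^1\cosh a^2\cosh a^3, & A_1(a)&=\sinh a^1\cosh a^2\cosh a^3,\\
A_2(a)&=\sinh a^2\cosh a^3, & A_3(a)&=\sinh a^3.
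\end{align*}
The stability of this family in $H^2\times H^1$ was established by Donninger and Sch\"orkhuber \cite{DonSch16}. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Solutions in lightcones}
We write $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$,
\[ X^k(I):=C(I,H^k(\R^3))\cap C^1(I,H^{k-1}(\R^3)), \]
and $\Gamma(t_0,x_0):=\{(t,x)\in[0,t_0)\times\R^3:|x-x_0|\leq t_0-t\}$.

\begin{definition}
\label{def:sol}
A function $u:\Gamma(t_0,x_0)\to\R$ is a \emph{solution} if it satisfies Eq.~\eqref{eq:main} in the sense of distributions in the interior of the cone and if, for each $t_1<t_0$, it agrees for $t\leq t_1$ with an element of $X^2([0,t_1])$. The \emph{blowup time} $T_{f,g}(x_0)$ of $(f,g)\in H^2\times H^1(\R^3)$ at $x_0$ is the supremum of all $t_0$ for which there is a solution on $\Gamma(t_0,x_0)$ with $u[0]=(f,g)$ on $\B^3_{t_0}(x_0)$.
\end{definition}

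Solutions are determined by their data, see Lemma \ref{lem:energy}. In \cite{DonSch16}, solutions are defined by an integral equation in similarity variables. We check in Appendix \ref{sec:apx} that the two notions coincide.

\subsection{The main result}

\begin{theorem}
\label{thm:main}
Let $p>3$ and let $\gamma\in(0,\frac12)$ satisfy $\gamma\leq\frac{2}{p-1}$. Then there are $M\geq1$ and $\delta>0$ with the following property. If $x_0\in\R^3$, $(f,g)\in H^2\times H^1(\R^3)$, and
\[ \|(f,g)-u_{1,0}[0]\|_{H^2\times H^1(\B^3_{1+\delta}(x_0))}\leq\tfrac{\delta}{M}, \]
then $T:=T_{f,g}(x_0)$ lies in $[1-\delta,1+\delta]$ and Eq.~\eqref{eq:main} has a solution $u$ on $\Gamma(T,x_0)$ with data $(f,g)$. Moreover, for some $a\in\B^3_\delta$, the difference $v(t,x):=u(t,x)-u_{T,a}(t,x-x_0)$ obeys
\begin{align*}
(T-t)^{-s_p+2}\|v[t]\|_{\dot H^2\times\dot H^1(\B^3_{T-t}(x_0))}&\lesssim(T-t)^\gamma,\\
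(T-t)^{-s_p+1}\|v[t]\|_{\dot H^1\times L^2(\B^3_{T-t}(x_0))}&\lesssim(T-t)^\gamma,\\
(T-t)^{-s_p}\|v(t,\cdot)\|_{L^2(\B^3_{T-t}(x_0))}&\lesssim(T-t)^\gamma
\end{align*}
for $0\leq t<T$.
\end{theorem}

We add three comments.
\begin{itemize}
\item Since $p>3$, the value $\gamma=\frac{1}{p-1}$ is allowed. This gives the main theorem of \cite{DonSch16}. The centering of the profile at $x_0$ is implicit there, in the reduction to $x_0=0$.

\item A remark in \cite{DonSch16} points out that the spectral method yields every $\gamma<\frac{2}{p-1}$ and leaves the endpoint open. For $p>5$, Theorem \ref{thm:main} includes the endpoint. For $3<p<5$, our argument stops at $\gamma<\frac12$. This covers the rate in the theorem of \cite{DonSch16}, but not all the rates in that remark.

\item The proof uses only the solvability of the linear wave equation, the local energy inequality, and standard properties of Sobolev spaces. No result of \cite{DonSch16} enters.
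\end{itemize}

\subsection{Related work}
Stability in $H^2\times H^1$ was first obtained for radial data \cite{DonSch14}. The general case \cite{DonSch16} rests on a semigroup in similarity variables, a spectral analysis by spherical harmonics and hypergeometric functions, modulation of the rapidity $a$, and a Lyapunov-Perron argument for the blowup time. Ostermann \cite{Ost24} extended this approach to all dimensions and powers and simplified its nonlinear part, replacing modulation by Brouwer's fixed point theorem. Liu \cite{Liu25} treated large boosts. Both works keep the spectral analysis. For subconformal powers, Merle and Zaag \cite{MerZaa15, MerZaa16} proved stability in the energy space with the help of a Lyapunov functional.

Another line of research describes the blowup surface directly. It includes the work of Caffarelli and Friedman \cite{CafFri86} and Kichenassamy's stability results by Fuchsian reduction and Nash-Moser iteration \cite{Kic96, Kic07}. For certain quasilinear equations, Speck \cite{Spe20} proved stable ODE blowup by passing to a regular quantity whose vanishing signals the singularity, and by exploiting a friction term in the energy estimate.

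Closest in spirit to our proof is the recent paper of Kadar and Li \cite{KadLi26}. They prove the stability of ODE blowup surfaces for the focusing power nonlinearity in all dimensions. They work in coordinates adapted to the solution and combine energy and transport estimates for the Jacobian of the coordinate change. Their conclusions are much more detailed than ours, but the data must be small in a Sobolev space of order greater than $202\kappa$. Our unknown $\varphi$ below plays the role of an adapted time function, and we claim no novelty for this idea or for the use of friction. Subtracting the free evolution to obtain a smoother remainder is also a standard device, see e.g.~\cite{Bou96}. Our contribution is to combine these ideas into a short argument which closes for $H^2\times H^1$ data.

\subsection{Outline of the proof}
\begin{itemize}
\item We write $u=z+w$, where $z$ is the free wave generated by the perturbation. The function $z$ stays bounded, so it is negligible near the singularity. The remainder $w$ has smooth data and belongs to $H^3$.

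\item We set $w=c_p\varphi^{-\alpha}$. Up to an error caused by $z$, the equation becomes
\[ \varphi\Box\varphi=\kappa q,\qquad q:=\varphi_t^2-|\nabla\varphi|^2-1. \]
The family \eqref{eq:family} turns into affine functions $\varphi$ with $q=0$. Hence, $q$ and the second derivatives of $\varphi$ measure the distance to the whole family at once, and no parameters have to be chosen.

\item We work on the balls of radius $R(t):=2\varphi(t,0)$. They shrink faster than light, so energy can only leave them. To leading order, $V:=\nabla\varphi$ and $q$ satisfy the damped equations
\[ \Box V+\tfrac{4\kappa}{R}V_t=0,\qquad q_t+\tfrac{4\kappa}{R}q=-2\Div V. \]
For this model the energy of $\nabla V$ does not increase, whereas scaling would allow its square root to grow like $R^{-1/2}$. This gain is the source of all decay. It passes to the lower derivatives and to $q$ by integration in time.

\item At the end, $T$ is the time at which $R$ vanishes, and $a$ is read off from the limit of $(\varphi_t,\nabla\varphi)$.
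\end{itemize}

\subsection{Notation}
We denote by $\B^3_R(x_0)$ the open ball with radius $R$ and center $x_0$, and we omit $x_0=0$ and $R=1$. The spatial gradient is $\nabla$, and $\partial\psi:=(\psi_t,\nabla\psi)$. On a ball, $\|\psi\|_{\dot H^k}=\|\nabla^k\psi\|_{L^2}$. Repeated indices are summed from $1$ to $3$. Unless indicated otherwise, constants, including those implicit in $\lesssim$, $\simeq$, and $O(\cdot)$, depend only on $p$ and $\gamma$.

\section{Preliminary transformations}

\subsection{The linear wave equation}
We use the following textbook fact \cite{Sog08, Tao06}. If $k\in\N$, $\psi[0]\in H^k\times H^{k-1}(\R^3)$, and $H\in C([0,t_1],H^{k-1}(\R^3))$, then Duhamel's formula gives a solution $\psi\in X^k([0,t_1])$ of $\Box\psi=H$, and
\begin{equation}
\label{eq:linear}
\|\psi[t]\|_{H^k\times H^{k-1}}\leq C_{t_1}\Big(\|\psi[0]\|_{H^k\times H^{k-1}}+\int_0^t\|H(t',\cdot)\|_{H^{k-1}}dt'\Big).
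\end{equation}
We also need the energy inequality on shrinking balls.

\begin{lemma}
\label{lem:energy}
Let $R\in C^1([0,t_1])$ be positive with $R'\leq-1$ and set
\begin{equation}
\label{eq:D}
D:=\{(t,x):0\leq t\leq t_1,\ |x|\leq R(t)\}.
\end{equation}
Suppose that $\psi\in X^1([0,t_1])$, that $\psi[0]=0$ on $\B^3_{R(0)}$, and that $\Box\psi\in L^2$ in the interior of $D$. Then, for $t\in[0,t_1]$,
\begin{equation}
\label{eq:energy}
\int_{\B^3_{R(t)}}|\partial\psi(t,x)|^2dx\leq2\int_0^t\int_{\B^3_{R(t')}}(\psi_t\,\Box\psi)(t',x)\,dx\,dt'.
\end{equation}
If in addition $|\Box\psi|\leq C|\psi|$ in $D$ for some $C$, then $\psi=0$ in $D$.
\end{lemma}

\begin{proof}
For regular $\psi$, the derivative of the left-hand side equals
\[ 2\int_{\B^3_R}\psi_t\,\Box\psi+\int_{\partial\B^3_R}\big(R'|\partial\psi|^2+2\psi_t\,\tfrac{x}{|x|}\cdot\nabla\psi\big), \]
and the last integrand is nonpositive. In general, we mollify $\psi$ in $x$ at scale $\rho$, apply this with $R-\rho$ in place of $R$, and let $\rho\to0$. For the second claim, note that $\|\psi(t,\cdot)\|_{L^2(\B^3_{R(t)})}\leq\int_0^t\|\psi_t(t',\cdot)\|_{L^2(\B^3_{R(t')})}dt'$ and use Gronwall's inequality.
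\end{proof}

Since $H^2\hookrightarrow L^\infty$, the second claim applies to the difference of two solutions with the same data. This gives uniqueness in lightcones.

\subsection{Subtracting the free evolution}
By translation we may assume $x_0=0$, and we take $\delta\leq1$. We extend $(f,g)-u_{1,0}[0]$ from $\B^3_{1+\delta}$ to a pair $(\tilde f,\tilde g)$ on $\R^3$ with
\begin{equation}
\label{eq:eta}
\|(\tilde f,\tilde g)\|_{H^2\times H^1(\R^3)}\leq\eta:=C_0\tfrac{\delta}{M},
\end{equation}
where $C_0$ is an absolute constant. Let $z$ solve $\Box z=0$ with $z[0]=(\tilde f,\tilde g)$. By Eq.~\eqref{eq:linear},
\begin{equation}
\label{eq:z}
\|z(t,\cdot)\|_{L^\infty(\R^3)}+\|z[t]\|_{H^2\times H^1(\R^3)}\lesssim\eta,\qquad t\in[0,2].
\end{equation}
To avoid any discussion of lifespans, we truncate the nonlinearity. For $K>1$ choose $F_K\in C^\infty_c(\R)$ with $F_K(0)=0$ and $F_K(y)=y^p$ for $y\in[\frac1K,K]$. Also fix $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ on $\B^3_3$.

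\begin{lemma}
\label{lem:w}
For each $K>1$, the Cauchy problem
\[ \Box w=F_K(z+w),\qquad w[0]=\chi\,u_{1,0}[0] \]
has a solution $w=w_K\in X^3([0,2])$, and $w_{tt}\in C([0,2],H^1(\R^3))$.
\end{lemma}

\begin{proof}
The map $\psi\mapsto F_K(\psi)$ is Lipschitz on bounded subsets of $H^2(\R^3)$, so Picard iteration gives a local solution in $X^2$. Since $\|F_K(\psi)\|_{H^1}\leq C_K\|\psi\|_{H^1}$, Eq.~\eqref{eq:linear} and Gronwall's inequality show that it extends to $[0,2]$. Now $F_K(z+w)$ is continuous in time with values in $H^2$, and $w[0]$ is smooth and compactly supported. Hence $w\in X^3([0,2])$. The last claim follows from the equation.
\end{proof}

In particular, $w$ is of class $C^1$ on $[0,2]\times\R^3$.

\subsection{The new unknown}
Wherever $w>0$, we define $\varphi>0$ by
\[ w=c_p\varphi^{-\alpha}. \]
The initial data become
\begin{equation}
\label{eq:data}
\varphi=1,\qquad\partial\varphi=\mb e:=(-1,0,0,0)\qquad\text{on }\{0\}\times\B^3_3.
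\end{equation}
By the chain rule and the relations $\alpha p=\alpha+2$, $c_p^{p-1}=\alpha\kappa$,
\begin{align*}
\Box w&=c_p\alpha\varphi^{-\alpha-2}\big[\kappa(\varphi_t^2-|\nabla\varphi|^2)-\varphi\Box\varphi\big],\\
(z+w)^p&=c_p\alpha\kappa\varphi^{-\alpha-2}(1+c_p^{-1}z\varphi^\alpha)^p.
\end{align*}
Thus, where $w>0$ and $z+w\in[\frac1K,K]$, we have
\begin{equation}
\label{eq:phi}
\varphi\Box\varphi=\kappa(q-h)
\end{equation}
with
\[ q:=\varphi_t^2-|\nabla\varphi|^2-1,\qquad h:=(1+c_p^{-1}z\varphi^\alpha)^p-1. \]

\subsection{Rescaled norms}
As long as $w(t,0)>0$, we set
\[ R(t):=2\varphi(t,0),\qquad\|\psi\|_k:=\|\psi(t,R(t)\,\cdot)\|_{H^k(\B^3)}. \]
These norms are functions of $t$, and $(\cdot|\cdot)_0$ denotes the inner product belonging to $\|\cdot\|_0$. By scaling,
\[ \|\psi\|_0=R^{-\frac32}\|\psi\|_{L^2(\B^3_R)},\qquad\|\psi\|_{k+1}\simeq\|\psi\|_0+R\|\nabla\psi\|_k. \]
The Sobolev inequalities on the unit ball give
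\[ \|\psi\|_{L^\infty(\B^3_R)}\lesssim\|\psi\|_2,\qquad\|\psi_1\psi_2\|_k\lesssim\|\psi_1\|_2\|\psi_2\|_k,\quad k\in\{0,1,2\}. \]
Moreover, if $\Phi$ is smooth near a compact interval $J$, then $\psi\mapsto\Phi(\psi)$ is Lipschitz for $\|\cdot\|_2$ on $\|\cdot\|_2$-bounded sets of $J$-valued functions. We use these facts freely.

\section{A priori estimates}
\label{sec:apriori}

\subsection{The bootstrap assumption}

\begin{definition}
\label{def:adm}
Let $\varepsilon>0$ and $K>1$. A time $t_1\in[0,2)$ is \emph{admissible} if $w=w_K$ satisfies $w(t,0)>0$ on $[0,t_1]$, if
\[ w>0\quad\text{and}\quad\tfrac1K\leq z+w\leq K \]
on the set $D$ given by Eq.~\eqref{eq:D} with $R(t)=2\varphi(t,0)$, and if
\begin{equation}
\label{eq:boot}
\|\partial\varphi-\mb e\|_2\leq\varepsilon\qquad\text{on }[0,t_1].
\end{equation}
\end{definition}

In this section, $t_1$ is admissible, $\varepsilon$ and $\eta$ are sufficiently small in terms of $p$ and $\gamma$, and all estimates hold on $[0,t_1]$. We stress that the implicit constants do not depend on $\varepsilon$, $\eta$, $K$, or $t_1$.

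Since $w>0$ on the compact set $D$, the function $\varphi$ agrees near $D$ with an element of $X^3([0,t_1])$ whose second time derivative is continuous in $H^1$. This justifies the computations below.

\begin{lemma}
\label{lem:basic}
We have $-3\leq R'\leq-1$, $R\leq2-t$, and $\frac14\leq\varphi/R\leq1$ on $D$. Furthermore,
\begin{gather*}
\|\varphi/R-\tfrac12\|_2+\|R/\varphi-2\|_2\lesssim\varepsilon,\\
\|z\|_2+R\|z_t\|_1\lesssim\eta,\qquad\|h\|_2\lesssim\eta R^\gamma.
\end{gather*}
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:boot} implies $|\partial\varphi-\mb e|\lesssim\varepsilon$ on $D$. Hence $R'=-2+O(\varepsilon)$, and $R(0)=2$. The function $y\mapsto\varphi(t,Ry)/R-\frac12$ vanishes at $y=0$, and its gradient $\nabla\varphi(t,Ry)$ is $O(\varepsilon)$ in $H^2(\B^3)$. This gives the bounds on $\varphi/R$ and $R/\varphi$.

By H\"older's inequality, $\|\psi\|_0\lesssim R^{-\frac12}\|\psi\|_{L^6(\R^3)}\lesssim R^{-\frac12}\|\psi\|_{H^1(\R^3)}$. Applying this to $\nabla z$ and $z_t$, we obtain from Eq.~\eqref{eq:z}
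\[ \|z\|_2+R\|z_t\|_1\lesssim\|z\|_{L^\infty(\R^3)}+R^{\frac12}\|\partial z\|_{H^1(\R^3)}\lesssim\eta. \]
Finally, $\|z\varphi^\alpha\|_2=R^\alpha\|z(\varphi/R)^\alpha\|_2\lesssim\eta R^\alpha$, so $\|h\|_2\lesssim\eta R^\alpha\lesssim\eta R^\gamma$.
\end{proof}

\subsection{The damped equations}
We set
\[ V:=\nabla\varphi,\qquad N:=\|q\|_0+R\|\partial V\|_1. \]
The next lemma isolates the damping terms.

\begin{lemma}
\label{lem:damped}
The functions $G$ and $Q$ defined by
\[ \Box V+\tfrac{4\kappa}{R}V_t=G,\qquad q_t+\tfrac{4\kappa}{R}q=Q \]
satisfy
\[ R^2\|G\|_1\lesssim\varepsilon N+\eta R^\gamma,\qquad
R\|Q\|_0\lesssim R\|\partial V\|_0+\varepsilon N+\eta R^\gamma. \]
In addition, $R\|\Box\varphi\|_0\lesssim N+\eta R^\gamma$.
\end{lemma}

\begin{proof}
Differentiating the definition of $q$, we find
\begin{equation}
\label{eq:gradq}
\partial_jq+2\partial_tV_j=2(\varphi_t+1)\partial_tV_j-2V\cdot\partial_jV.
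\end{equation}
By Eq.~\eqref{eq:boot}, this gives $R\|\nabla q+2V_t\|_1\lesssim\varepsilon N$ and, in particular, $\|q\|_2\lesssim N$. Now write Eq.~\eqref{eq:phi} as
\begin{equation}
\label{eq:r}
R\,\Box\varphi=2\kappa q+r,\qquad r:=\kappa\big(\tfrac R\varphi-2\big)q-\kappa\tfrac R\varphi h.
\end{equation}
Lemma \ref{lem:basic} yields $\|r\|_2\lesssim\varepsilon N+\eta R^\gamma$, and the bound on $\Box\varphi$ follows. Since $R$ depends only on $t$, the gradient of Eq.~\eqref{eq:r} reads
\[ RG=2\kappa(\nabla q+2V_t)+\nabla r, \]
which proves the bound on $G$. Finally, $q_t=2\varphi_t(\Box\varphi+\Div V)-2V\cdot V_t$, so Eq.~\eqref{eq:r} gives
\[ RQ=4\kappa(\varphi_t+1)q+2\varphi_tr+2R(\varphi_t\Div V-V\cdot V_t). \]
This implies the bound on $Q$.
\end{proof}

\subsection{Decay}
We record two elementary facts. First, for continuous $y,\mu\geq0$,
\begin{equation}
\label{eq:gronwall}
y(t)^2\leq2\int_0^ty\mu\ \text{ for all }t\quad\Longrightarrow\quad y(t)\leq\int_0^t\mu\ \text{ for all }t,
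\end{equation}
as one sees by differentiating $(\rho+2\int_0^ty\mu)^{1/2}$ and letting $\rho\to0+$. Second, $R'\leq-1$ implies, for $\beta>0$ and $t\leq t_1$,
\begin{equation}
\label{eq:int}
\int_0^tR^{-\beta-1}\leq\tfrac1\beta R(t)^{-\beta},\qquad\int_t^{t_1}R^{\beta-1}\leq\tfrac1\beta R(t)^\beta.
\end{equation}
The following estimate is the core of the proof.

\begin{proposition}
\label{prop:decay}
We have $N\lesssim\eta R^\gamma$.
\end{proposition}

\begin{proof}
Set $L:=\max_{[0,t_1]}R^{-\gamma}N$, which is finite, and $\lambda:=\varepsilon L+\eta$. By Lemma \ref{lem:damped},
\[ \|G\|_0+R\|\nabla G\|_0\lesssim\lambda R^{\gamma-2}. \]
By Eq.~\eqref{eq:data}, the functions $V$, $\partial V$, and $q$ vanish on $\{0\}\times\B^3_3$. We estimate $\nabla\partial V$, $\partial V$, and $q$, in this order.

\emph{Step 1.} We apply Lemma \ref{lem:energy} to the components of $\nabla V$, which satisfy $\Box\nabla V=-\frac{4\kappa}{R}\nabla V_t+\nabla G$. The damping term contributes a nonpositive quantity to the right-hand side of Eq.~\eqref{eq:energy}, and we discard it. For $E:=\|\nabla\partial V\|_{L^2(\B^3_R)}$ we obtain
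\[ E(t)^2\leq2\int_0^tE\,R^{\frac32}\|\nabla G\|_0. \]
Since $\gamma<\frac12$, Eqs.~\eqref{eq:gronwall} and \eqref{eq:int} give $E\lesssim\lambda\int_0^tR^{\gamma-\frac32}\lesssim\lambda R^{\gamma-\frac12}$, that is,
\begin{equation}
\label{eq:top}
\|\nabla\partial V\|_0\lesssim\lambda R^{\gamma-2}.
\end{equation}

\emph{Step 2.} For $\psi\in X^1([0,t_1])$, the chain rule yields
\[ \tfrac12\tfrac{d}{dt}\|\psi\|_0^2=\big(\psi\,\big|\,\psi_t+\tfrac{R'}{R}x\cdot\nabla\psi\big)_0\leq(\psi|\psi_t)_0+3\|\psi\|_0\|\nabla\psi\|_0. \]
If $\psi$ vanishes initially, Eqs.~\eqref{eq:gronwall} and \eqref{eq:int} therefore show that
\begin{equation}
\label{eq:transport}
\left.\begin{aligned}
(\psi|\psi_t)_0&\lesssim\lambda R^{\gamma-2}\|\psi\|_0\\
\|\nabla\psi\|_0&\lesssim\lambda R^{\gamma-2}
\end{aligned}\right\}
\quad\Longrightarrow\quad\|\psi\|_0\lesssim\lambda R^{\gamma-1}.
\end{equation}
Take $\psi=\partial V=(V_t,\nabla V)$. Then
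\[ \psi_t=\big(-\tfrac{4\kappa}{R}V_t+\Delta V+G,\ \nabla V_t\big). \]
The damping term contributes $-\frac{4\kappa}{R}\|V_t\|_0^2\leq0$ to $(\psi|\psi_t)_0$. By Eq.~\eqref{eq:top} and the bound on $G$, both hypotheses in Eq.~\eqref{eq:transport} hold. Hence,
\begin{equation}
\label{eq:middle}
\|\partial V\|_0\lesssim\lambda R^{\gamma-1}.
\end{equation}

\emph{Step 3.} Take $\psi=q/R$. Then
\[ \psi_t=-\frac{4\kappa+R'}{R}\psi+\frac QR, \]
and $4\kappa+R'>0$ because $\kappa>1$ and $R'\geq-3$. Lemma \ref{lem:damped} and Eq.~\eqref{eq:middle} give $\|Q/R\|_0\lesssim\lambda R^{\gamma-2}$. Eqs.~\eqref{eq:gradq} and \eqref{eq:middle} give $\|\nabla\psi\|_0\lesssim R^{-1}\|\partial V\|_0\lesssim\lambda R^{\gamma-2}$. Thus Eq.~\eqref{eq:transport} applies again, and $\|q\|_0\lesssim\lambda R^\gamma$.

Together, the three steps show that
\[ N\lesssim\|q\|_0+R\|\partial V\|_0+R^2\|\nabla\partial V\|_0\lesssim\lambda R^\gamma. \]
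This means $L\lesssim\varepsilon L+\eta$. For small $\varepsilon$ we conclude that $L\lesssim\eta$.
\end{proof}

As a consequence, $\partial\varphi$ is almost constant on each ball, and the bootstrap assumption improves.

\begin{corollary}
\label{cor:mean}
Let $\mb m(t)\in\R^4$ be the mean of $\partial\varphi(t,\cdot)$ over $\B^3_{R(t)}$. Then
\begin{equation}
\label{eq:mean}
\|\partial\varphi-\mb m\|_2+R|\mb m'|\lesssim\eta R^\gamma
\end{equation}
and $\|\partial\varphi-\mb e\|_2\lesssim\eta$.
\end{corollary}

\begin{proof}
Since $\nabla\partial\varphi=\partial V$, Poincar\'e's inequality gives $\|\partial\varphi-\mb m\|_2\lesssim R\|\partial V\|_1\leq N$. The derivative $\mb m'$ is the mean of $\partial_t\partial\varphi+\frac{R'}{R}x\cdot\nabla\partial\varphi$, and $\partial_t\partial\varphi=(\Box\varphi+\Div V,V_t)$. By Lemma \ref{lem:damped},
\[ R|\mb m'|\lesssim R\|\Box\varphi\|_0+R\|\partial V\|_0\lesssim N+\eta R^\gamma. \]
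Now Eq.~\eqref{eq:mean} follows from Proposition \ref{prop:decay}. As $\mb m(0)=\mb e$, Eq.~\eqref{eq:int} yields $|\mb m-\mb e|\lesssim\eta$, and this proves the last claim.
\end{proof}

\section{The blowup solution}

\subsection{Existence up to the singularity}
We now fix $\varepsilon$ so small that the results of Section \ref{sec:apriori} hold.

\begin{proposition}
\label{prop:exist}
If $\eta$ is sufficiently small, there exist $T\in(0,2]$, a positive function $R$ on $[0,T)$ with $R(t)\to0$ as $t\to T$, and a function $w$ on
\[ D_*:=\{(t,x):0\leq t<T,\ |x|\leq R(t)\} \]
with the following property. Each $t_1<T$ is admissible for some $K$, and for $t\leq t_1$ the functions $w$ and $R$ coincide with $w_K$ and its associated radius.
\end{proposition}

\begin{proof}
Let $\eta$ be so small that $|z|\leq2^{-\alpha-1}c_p$ and that Corollary \ref{cor:mean} gives Eq.~\eqref{eq:boot} with $\frac\varepsilon2$ in place of $\varepsilon$. Let $\sigma\in(0,1)$. If $t_1$ is admissible and $R(t_1)\geq\sigma$, then Lemma \ref{lem:basic} shows that $\frac\sigma4\leq\varphi\leq2$ on $D$. Consequently,
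\begin{equation}
\label{eq:range}
2^{-\alpha}c_p\leq w_K\leq(\tfrac\sigma4)^{-\alpha}c_p,\qquad\tfrac12w_K\leq z+w_K\leq2w_K
\end{equation}
on $D$. We choose $K=K(\sigma)$, nonincreasing in $\sigma$, so large that these bounds imply $\frac1K<z+w_K<K$. Then all inequalities in Definition \ref{def:adm} hold strictly.

Let $I$ be the set of admissible times $t_1$ with $R(t_1)\geq\sigma$. It is an interval contained in $[0,2-\sigma]$, and $0\in I$ by Eq.~\eqref{eq:data}. The functions $z$ and $w_K$ are continuous, and so is $t\mapsto\|\partial\varphi-\mb e\|_2$ as long as $w_K$ stays positive on the closed balls. In view of Eq.~\eqref{eq:range}, $I$ is therefore closed, say $I=[0,t_\sigma]$. If $R(t_\sigma)>\sigma$, then the strict inequalities persist for a short time after $t_\sigma$, which is impossible. Hence $R(t_\sigma)=\sigma$.

Let $D_\sigma$ be the set $D$ belonging to $t_\sigma$, and let $\sigma'<\sigma$. On $D_\sigma$, both $w_{K(\sigma)}$ and $w_{K(\sigma')}$ solve $\Box w=F_{K(\sigma')}(z+w)$. By Lemma \ref{lem:energy} they coincide there. In particular, their radii agree on $[0,t_\sigma]$, and $t_\sigma<t_{\sigma'}$. Thus these functions patch together, and we set $T:=\lim_{\sigma\to0}t_\sigma$.
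\end{proof}

The constants in Section \ref{sec:apriori} do not depend on $K$ and $t_1$, so all estimates proved there hold on $[0,T)$.

\subsection{Proof of Theorem \ref{thm:main}}
We first identify the parameters. Since $R(t)\to0$ and $-3\leq R'\leq-1$, we have
\begin{equation}
\label{eq:RT}
T-t\leq R(t)\leq3(T-t).
\end{equation}
In particular, $\Gamma(T,0)\subset D_*$. By Eqs.~\eqref{eq:mean} and \eqref{eq:int}, $\mb m(t)$ converges as $t\to T$ to a vector $\mb m_*=-(b_0,b_1,b_2,b_3)$, and
\begin{equation}
\label{eq:limit}
\|\partial\varphi-\mb m_*\|_2\lesssim\eta R^\gamma,\qquad|\mb m_*-\mb e|\lesssim\eta.
\end{equation}
Proposition \ref{prop:decay} shows that $\|q\|_0\to0$, whence $b_0^2-b_1^2-b_2^2-b_3^2=1$. We solve the equations $A_j(a)=b_j$, $j\in\{1,2,3\}$, successively for $a^3$, $a^2$, and $a^1$. This gives $a\in\R^3$ with $|a^j|\leq|b_j|\lesssim\eta$. Since $b_0>0$ and $A_0(a)^2-\sum_jA_j(a)^2=1$, we also have $A_0(a)=b_0$. Thus,
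\[ u_{T,a}=c_p\ell^{-\alpha},\qquad\ell(t,x):=b_0(T-t)-b_jx^j,\qquad\partial\ell=\mb m_*. \]
Both $\varphi(t,0)$ and $\ell(t,0)$ tend to zero as $t\to T$. Therefore,
\begin{equation}
\label{eq:axis}
|\varphi(t,0)-\ell(t,0)|\leq\int_t^T|\varphi_t(t',0)+b_0|\,dt'\lesssim\eta R(t)^{1+\gamma}.
\end{equation}
At $t=0$ this reads $|1-b_0T|\lesssim\eta$. Altogether, $|T-1|+|a|\leq C_1\eta$ for some constant $C_1$. We set $M:=1+C_0C_1$ and take $\delta$ so small that $\eta=C_0\delta/M$ meets all smallness requirements. Then $|T-1|+|a|<\delta$.

Next, we show that $T$ is the blowup time. The function $u:=z+w$ solves Eq.~\eqref{eq:main} on $\Gamma(T,0)$, since the truncation is inactive on $D_*$. Its data equal $(f,g)$ on $\B^3_T\subset\B^3_{1+\delta}$. Hence $T_{f,g}(0)\geq T$. A solution with data $(f,g)$ on a larger cone $\Gamma(T',0)$ would be bounded on $\Gamma(T,0)$ and would coincide with $u$ there. But
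\[ u(t,0)=z(t,0)+c_p(R(t)/2)^{-\alpha}\to\infty\qquad(t\to T). \]
Consequently, $T_{f,g}(0)=T$.

It remains to estimate $v=z+w-u_{T,a}$. Eqs.~\eqref{eq:limit} and \eqref{eq:axis} control the gradient of $\varphi-\ell$ and its value at the center, so
\[ \|\varphi/R-\ell/R\|_2+\|\varphi_t-\ell_t\|_2\lesssim\eta R^\gamma. \]
In particular, both $\varphi/R$ and $\ell/R$ are close to $\frac12$ in $\|\cdot\|_2$. We have
\begin{align*}
R^\alpha v&=R^\alpha z+c_p\big[(\varphi/R)^{-\alpha}-(\ell/R)^{-\alpha}\big],\\
R^{\alpha+1}v_t&=R^{\alpha+1}z_t-\alpha c_p\big[(\varphi/R)^{-\kappa}\varphi_t-(\ell/R)^{-\kappa}\ell_t\big].
\end{align*}
Using Lemma \ref{lem:basic} for the terms with $z$, we obtain
\[ R^\alpha\|v\|_2+R^{\alpha+1}\|v_t\|_1\lesssim\eta R^\alpha+\eta R^\gamma\lesssim\eta R^\gamma. \]
By the definition of the norms and $s_p=\frac32-\alpha$, this says that
\[ \sum_{k=0}^2R^{k-s_p}\|v(t,\cdot)\|_{\dot H^k(\B^3_R)}+\sum_{k=1}^2R^{k-s_p}\|v_t(t,\cdot)\|_{\dot H^{k-1}(\B^3_R)}\lesssim\eta R^\gamma. \]
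In view of Eq.~\eqref{eq:RT}, the three asserted bounds follow. \qed

\appendix
\section{Solutions in similarity variables}
\label{sec:apx}
\noindent This appendix serves only to compare Definition \ref{def:sol} with the one in \cite{DonSch16}. By translation and scaling it suffices to consider $\Gamma(1,0)$. To a function $u$ on this cone we associate
\[ \Psi_u(\tau)(\xi):=\big(e^{-\alpha\tau}u,\ e^{-\kappa\tau}u_t\big)(1-e^{-\tau},e^{-\tau}\xi),\qquad\tau\geq0,\ \xi\in\B^3. \]
Let $\mc H:=H^2\times H^1(\B^3)$ and define
\[ \tilde{\mb L}(u_1,u_2):=\big(-\xi\cdot\nabla u_1-\alpha u_1+u_2,\ \Delta u_1-\xi\cdot\nabla u_2-\kappa u_2\big) \]
on $C^3\times C^2(\overline{\B^3})$. In \cite{DonSch16}, $u$ is called a solution if $\Psi_u\in C([0,\infty),\mc H)$ and
\begin{equation}
\label{eq:Duhamel}
\Psi_u(\tau)=\mb S(\tau)\Psi_u(0)+\int_0^\tau\mb S(\tau-\sigma)\mb N(\Psi_u(\sigma))\,d\sigma,
\end{equation}
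where $\mb N(u_1,u_2):=(0,u_1|u_1|^{p-1})$ and $\mb S$ is the semigroup generated by the closure of $\tilde{\mb L}$.

\begin{lemma}
The closure of $\tilde{\mb L}$ generates a strongly continuous semigroup on $\mc H$, and the above notion of solution is equivalent to Definition \ref{def:sol}.
\end{lemma}

\begin{proof}
Given $\mb f\in\mc H$, extend it to $\R^3$, let $\psi$ be the free wave with these data, and set $\mb S(\tau)\mb f:=\Psi_\psi(\tau)$. By Lemma \ref{lem:energy}, this does not depend on the extension. By Eq.~\eqref{eq:linear} and the scaling invariance of $\Box\psi=0$, $\mb S$ is a strongly continuous semigroup on $\mc H$. If $\mb f\in C^3\times C^2(\overline{\B^3})$, we may take $\psi\in X^3$, and the chain rule shows that the generator of $\mb S$ extends $\tilde{\mb L}$. A dense subspace of the domain of a generator which is invariant under the semigroup is a core \cite[Proposition II.1.7]{EngNag00}. This applies to $C^\infty(\overline{\B^3})^2$. Hence the generator is the closure of $\tilde{\mb L}$.

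Now let $t_1<1$ and let $\psi\in X^2([0,t_1])$ solve $\Box\psi=H$ with $H\in C([0,t_1],H^1(\R^3))$. After the substitution $t'=1-e^{-\sigma}$, Duhamel's formula restricted to the cone reads
\[ \Psi_\psi(\tau)=\mb S(\tau)\Psi_\psi(0)+\int_0^\tau\mb S(\tau-\sigma)\big(0,e^{-(\alpha+2)\sigma}H(1-e^{-\sigma},e^{-\sigma}\,\cdot)\big)d\sigma. \]
Suppose that $u$ is a solution in either sense. Take for $\psi[0]$ an extension of $u[0]$ and for $H$ an extension of $u|u|^{p-1}$ from $\Gamma(1,0)\cap\{t\leq t_1\}$. Since $\alpha+2=\alpha p$, the right-hand side above equals that of Eq.~\eqref{eq:Duhamel}. If $u$ satisfies Definition \ref{def:sol}, then $u=\psi$ in the truncated cone by Lemma \ref{lem:energy}, so Eq.~\eqref{eq:Duhamel} holds. Conversely, Eq.~\eqref{eq:Duhamel} gives $\Psi_u=\Psi_\psi$ for $t\leq t_1$, so $u$ satisfies Definition \ref{def:sol}.
\end{proof}

\end{document}
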